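\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Extremes of arithmetic random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $f_n$ be the Gaussian Laplace eigenfunction with eigenvalue $4\pi^2n$ on the torus $\T^d$, and let $N_n$ be the multiplicity. We determine the limit behavior of $\|f_n\|_\infty$. There are two regimes. (i) For $d\ge3$, along all admissible $n$, the norm is asymptotic to $\sqrt{d\log n}$ and has Gumbel fluctuations around an explicit centering. (ii) For $d=2$ and almost all $n$, it has order $\sqrt{N_n}$ and Gaussian fluctuations, and $\|f_n\|_\infty/\sqrt{N_n}$ has a non-degenerate limit law as $n$ varies.
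\end{abstract}

\section{Introduction}
Let $\T^d=\mathbb R^d/\Z^d$, $\E_n=\{\mu\in\Z^d:|\mu|^2=n\}$, $N_n=|\E_n|$ and $e(t)=e^{2\pi it}$. The \emph{arithmetic random wave} \cite{ORW,KKW} is
\begin{equation}
f_n(x)=\frac1{\sqrt{N_n}}\sum_{\mu\in\E_n}\xi_\mu\, e(\mu\cdot x),\qquad x\in\T^d .
\end{equation}
The $\xi_\mu$ are complex Gaussian with $\EE|\xi_\mu|^2=1$, and are independent apart from the relation $\xi_{-\mu}=\overline{\xi_\mu}$. This paper solves two problems about its largest value.

\smallskip\noindent
(i) For $d\ge3$, we find explicit $a_n,b_n$ such that
\begin{equation}\label{goal}
\lim_{n\to\infty}\PP\big(a_n(\|f_n\|_\infty-b_n)\le z\big)=e^{-e^{-z}},\qquad z\in\mathbb R.
\end{equation}
(ii) For $d=2$, we find the size and the fluctuations of $\|f_n\|_\infty$ at a typical eigenvalue. Here the fluctuations are Gaussian rather than Gumbel.

\smallskip
Suprema of Gaussian waves are the usual benchmark for suprema of eigenfunctions (see Nonnenmacher \cite{Non}). The argument of Salem and Zygmund \cite{SZ} gives
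\begin{equation}\label{SZ}
\EE\|f_n\|_\infty\ll\sqrt{\log 2n}.
\end{equation}
Burq and Lebeau \cite{BL} showed that the square root of the logarithm is the true order for random waves from a spectral window on a compact manifold. Canzani and Hanin \cite{CH} gave an explicit upper constant, and Huang et al.\ \cite{HLWY} obtained two-sided bounds for random cusp forms on compact sets. These results determine the order of magnitude. The nodal geometry of $f_n$ has been studied in detail, but we know of no earlier leading constant or limit law for $\|f_n\|_\infty$.

For problem (i), the closest results are the limit theorems of Piterbarg \cite{Pit} and Beliaev and Hegde \cite{BH} for a fixed stationary field, and of Qiao and Polonik \cite{QP} and Qiao \cite{Qiao} for rescaled families of fields. They assume that the covariance decays with distance. The covariance
\[
r(x)=\frac1{N_n}\sum_{\mu\in\E_n}e(\mu\cdot x)
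\]
of $f_n$ does not decay. For example, $r(\frac12,0,0)=\frac13$ whenever $d=3$ and $n\equiv1\pmod 4$, and $|r|=1$ at some non-zero points. We replace decay by bounds on the volume of the set where $|r|$ is large. For $d=3$, the published moment bounds for $r$ (Benatar and Maffucci \cite{BM}, Mudgal \cite{Mud}) are too weak for this. We use instead the symmetry of $\E_n$ and a bound for lattice points in Bohr sets. The probabilistic scheme of cells, separating corridors, a fine grid and normal comparison is classical \cite{LLR,Pit}. We use it for a family of fields, as in \cite{Qiao}.

For problem (ii), Cauchy--Schwarz gives $\|f_n\|_\infty\le\sqrt{N_n}\|f_n\|_2$, and typically $N_n=(\log n)^{\frac12\log2+o(1)}$. So (\ref{SZ}) is not sharp. Bombieri and Bourgain \cite{BB} (see also Bourgain \cite{Bou}) showed that a generic $\E_n$ has no non-trivial additive relation of a given bounded length. This controls each fixed moment of $f_n$, but does not give the order of the supremum. We show that the Cauchy--Schwarz bound is attained up to a tight factor. The proof extends their treatment of generic $n$, in which a relation leaves few choices for its largest prime, to relations whose length grows with that prime.

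Section~\ref{high} states the solution of problem (i), Theorem~\ref{gumbel}. Section~\ref{two} states the solution of problem (ii), Theorem~\ref{plane}, together with the deterministic Theorem~\ref{sidon}. Section~\ref{proofs} contains the proofs, and Section~\ref{app} collects the lattice point counts that they need.

\section{Extremes of arithmetic random waves in dimension $d\ge3$}\label{high}
Call $n$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item $d=3$ and $n\not\equiv0,4,7\pmod 8$;
\item $d=4$ and $8\nmid n$;
\item $d\ge5$.
\end{itemize}
If $n$ is not admissible and $\E_n\neq\emptyset$, then $\E_n=2\E_{n/4}$, so $\|f_n\|_\infty$ and $\|f_{n/4}\|_\infty$ have the same law. Every eigenvalue thus reduces to an admissible one. Put
\[
\gamma_n=\begin{cases}8&\text{if }d\in\{3,4\}\text{ and }n\equiv d\pmod 8,\\2&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{gumbel}
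Let $d\ge3$ and
\begin{equation}
a_n=\sqrt{d\log n},\qquad b_n=a_n+\frac1{a_n}\log\frac{2\,(2\pi\log n)^{(d-1)/2}}{\gamma_n\sqrt d}.
\end{equation}
Then (\ref{goal}) holds as $n\to\infty$ through all admissible integers.
\end{theorem}

\begin{remark}\label{siegel}
For $d=3$, and only there, we use the absence of Landau--Siegel zeros: there is an absolute $c_0>0$ such that
\begin{equation}\label{LS}
L(\sigma,\chi)\ne0\qquad\text{for }1-c_0/\log q\le\sigma<1
\end{equation}
for every real non-principal character $\chi$ modulo $q$. This was proved in the recent preprint \cite{OAI}, and further proofs are given by Kerr \cite{Kerr} and Guo \cite{Guo}. It enters once, in Lemma~\ref{lower}, for the character $(\frac{-4n}{\cdot})$.
\end{remark}

\begin{corollary}
For $d\ge3$ and admissible $n\to\infty$, we have $\EE\|f_n\|_\infty\sim\sqrt{d\log n}$. Moreover, (\ref{goal}) holds with the same $a_n,b_n$ for a uniformly distributed $L^2$-normalized real eigenfunction.
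\end{corollary}

The first claim follows from the theorem by Gaussian concentration. For the second, $f_n/\|f_n\|_2$ is uniformly distributed, $\|f_n\|_2=1+O_{\PP}(N_n^{-1/2})$, and $N_n\gg\sqrt n/\log n$ by Lemma~\ref{lower}.

\medskip\noindent{\bf Example.} For $d=3$,
\[
b_n=\sqrt{3\log n}+\frac{\log\log n+\log\kappa_n}{\sqrt{3\log n}},\qquad
\kappa_n=\begin{cases}2\pi/\sqrt3,&n\equiv1,2,5,6\pmod 8,\\ \pi/(2\sqrt3),&n\equiv3\pmod 8.\end{cases}
\]
Thus a centering that ignores $n$ modulo $8$ gives two different limit laws.

\section{Extremes of arithmetic random waves in dimension two}\label{two}
Let $S$ be the set of positive sums of two squares, let $S(X)=S\cap[1,X]$, and let $P_X$ be the uniform measure on $S(X)$. The first result concerns every eigenfunction.

\begin{theorem}\label{sidon}
Uniformly in $X\ge2$ and $K\ge1$, all but a proportion $O(K^{-8/9})$ of the $n\in S(X)$ have the following property. Every real function $g$ on $\T^2$ with spectrum in $\E_n$ satisfies
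\begin{equation}\label{sidineq}
\sum_{\mu\in\E_n}|\hat g(\mu)|\le K\|g\|_\infty .
\end{equation}
\end{theorem}

In other words, the circles $\E_n$ are Sidon sets whose constants are tight under $P_X$. Define
\[
c(n)=\EE\|f_n\|_\infty/\sqrt{N_n}.
\]
For primes $p\equiv1\pmod4$, let $\nu_p$ be independent with $\PP(\nu_p\ge j)=p^{-j}$ for $j\ge0$. Put $M_y=\prod_{p\le y}p^{\nu_p}$, the product being over these primes.

\begin{theorem}\label{plane}
Let $d=2$.
\begin{itemize}
\item[(a)] The limit $\mathcal C=\lim_{y\to\infty}c(M_y)$ exists, and under $P_X$ the variable $c(n)$ converges in law to $\mathcal C$ as $X\to\infty$. Almost surely $0<\mathcal C\le\sqrt\pi/2$, and $\PP(\mathcal C<\delta)>0$ for all $\delta>0$.
\item[(b)] For all $n\in S$ we have $c(n)^2\ll\Var\|f_n\|_\infty\le1$. Along a subset of $S$ of relative density one,
\[
\frac{\|f_n\|_\infty-\EE\|f_n\|_\infty}{\sqrt{\Var\|f_n\|_\infty}}\longrightarrow\mathcal N(0,1)\quad\text{in law.}
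\]
\end{itemize}
\end{theorem}

\begin{remark}
The variance is bounded and $N_n\to\infty$ in $P_X$-probability. So if both $n$ and $f_n$ are random, then $\|f_n\|_\infty/\sqrt{N_n}$ also converges in law to $\mathcal C$. The typical size of $\|f_n\|_\infty$ is therefore $(\log n)^{\frac14\log2+o(1)}$. The multiplicity is very irregular in dimension two, and we claim no limit law on the exceptional set.
\end{remark}

\section{Proofs}\label{proofs}
In Sections~\ref{cov}--\ref{pf1} and in Section~\ref{app}, $d\ge3$ and $n$ is admissible and large. We write $\lambda=\sqrt n$, $N=N_n$ and $\omega=2\pi\sqrt{n/d}$. Constants may depend on $d$, $\eps$ and $z$, and $C$ may change from line to line. The mean over $\mu\in\E_n$ is denoted by $\langle\cdot\rangle$, and $\|t\|$ is the distance from $t$ to $\Z$.

\subsection{Covariance estimates for the proof of Theorem~\ref{gumbel}}\label{cov}
The set $\E_n$ is invariant under signed permutations of the coordinates. Hence
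\begin{equation}\label{basic}
r(x)=\Big\langle\prod_{i=1}^d\cos2\pi\mu_ix_i\Big\rangle,\qquad 2(1-r(x))=\omega^2|x|^2\big(1+O(n|x|^2)\big).
\end{equation}
Also $|\nabla r|\le2\pi\lambda$.

\begin{lemma}\label{level}
There is $C$ such that, for every $\eps>0$,
\begin{itemize}
\item[(a)] $\int_{\T^d}r^4\ll\lambda^{1-d+\eps}$;
\item[(b)] $\vol\{|r|>0.497\}\ll\lambda^{-d+\eps}$;
\item[(c)] $\vol\{|r|>0.9\}\ll\lambda^{-d}(\log n)^C$.
\end{itemize}
\end{lemma}

\begin{proof}
We use $N\gg\lambda^{d-2}/\log n$, from Lemma~\ref{lower}.

(a) The number $N^4\int r^4$ counts the solutions of $\mu+\mu'=\nu+\nu'$ in $\E_n$. There are $N^2$ solutions with $\mu+\mu'=0$. If $w=\mu+\mu'\neq0$, then $w\cdot\nu=|w|^2/2$. By Lemma~\ref{section}, the total is $O(N^2\lambda^{d-3+\eps})$.

(c) Put $\psi(t)=\langle\cos2\pi\mu_1t\rangle$, $\eps_0=10^{-4}$ and $\mathfrak M=\{t\in\T:|\psi(t)|>\eps_0\}$. By Parseval's identity and (\ref{slices}), $\int\psi^2\ll\lambda^{-1}(\log n)^C$. Therefore
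\[
\vol\mathfrak M\ll\lambda^{-1}(\log n)^C.
\]
By (\ref{basic}), for each $i$,
\begin{equation}\label{axis}
r(x)^2\le\langle\cos^22\pi\mu_1x_i\rangle=\tfrac12\big(1+\psi(2x_i)\big).
\end{equation}
So $|r(x)|>0.9$ forces $2x_i\in\mathfrak M$ for all $i$.

(b) Fix $i\ne j$ and write $s=x_i$, $t=x_j$. Suppose that none of
\begin{equation}\label{forms}
2s,\quad 2t,\quad 4s,\quad 4t,\quad 2s+2t,\quad 2s-2t
\end{equation}
lies in $\mathfrak M$. Let $A_m=|\cos2\pi\mu_ms|$ and $B_m=|\cos2\pi\mu_mt|$. Then
\[
16\langle(A_1-B_1)^2\rangle\ge4\langle(A_1^2-B_1^2)^2\rangle=\langle(\cos4\pi\mu_1s-\cos4\pi\mu_1t)^2\rangle\ge1-3\eps_0 .
\]
Now write $A_1-B_1=(A_1-B_2)+(B_2-A_3)+(A_3-B_1)$. By symmetry the three terms have the same mean square, so $\langle(A_1-B_2)^2\rangle\ge(1-3\eps_0)/144$. By (\ref{basic}),
\[
|r(x)|\le\langle A_1B_2\rangle\le\frac12\Big(1+\eps_0-\frac{1-3\eps_0}{144}\Big)<0.497.
\]

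Thus, if $|r(x)|>0.497$, then for every pair $i<j$ one of the linear forms (\ref{forms}) takes its value in $\mathfrak M$. There are $O(1)$ ways to choose one form for each pair. Fix such a choice. The chosen forms have rank at least $d-1$. Otherwise their common kernel would contain a plane. That plane projects onto some coordinate plane $(i,j)$, and so the form chosen for $(i,j)$ cannot vanish on it.

Take $d-1$ independent chosen forms, and a non-zero $w\in\Z^d$ in their kernel with $|w|\ll1$. The set $Z\subset\T^d$ on which these forms all lie in $\mathfrak M$ has volume $(\vol\mathfrak M)^{d-1}$. It is invariant under $x\mapsto x+tw$. By Parseval's identity and Lemma~\ref{section}, for every $x$,
\[
\int_0^1r(x+tw)^2\,dt\le N^{-2}\sum_{b\in\Z}|\{\mu\in\E_n:w\cdot\mu=b\}|^2\ll N^{-1}\lambda^{d-3+\eps}.
\]
Hence $\int_Zr^2\ll\lambda^{-d+2\eps}$, and (b) follows by Chebyshev's inequality.
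\end{proof}

Define a subgroup $\Gamma\subset\{0,\frac12\}^d$ of order $\gamma_n$ as follows.
\begin{itemize}
\item If $\gamma_n=2$, let $\Gamma=\{0,(\frac12,\dots,\frac12)\}$.
\item If $\gamma_n=8$ and $d=3$, all coordinates of each $\mu\in\E_n$ are odd. Let $\Gamma=\{0,\frac12\}^3$.
\item If $\gamma_n=8$ and $d=4$, the coordinates of each $\mu\in\E_n$ have equal parity. Let $\Gamma$ consist of the points with an even number of non-zero coordinates.
\end{itemize}
For $x_0\in\Gamma$, the sign $e(\mu\cdot x_0)$ does not depend on $\mu\in\E_n$. So $|f_n|$ and $|r|$ are $\Gamma$-periodic. The next lemma shows that there are no other near-periods.

\begin{lemma}\label{gap}
For all $x\in\T^d$,
\[
1-|r(x)|\ge\min\big\{\tfrac14\omega^2\operatorname{dist}(x,\Gamma)^2,\ (\log n)^{-1/4}\big\}.
\]
\end{lemma}

\begin{proof}
Put $\theta=(\log n)^{-1/8}$ and suppose that $|r(x)|>1-\theta^2$. Fix $i$ and put $t=2x_i$. By (\ref{axis}) and $\sin^2\pi y\ge4\|y\|^2$,
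\begin{equation}\label{meansq}
\langle\|\mu_1t\|^2\rangle\le\theta^2/2 .
\end{equation}
So at least half of the $\mu\in\E_n$ have $\|\mu_1t\|\le\theta$. By Dirichlet's theorem, $t=b/q+\beta$ with $(b,q)=1$, $q\le\lambda^{1/2}$ and $q|\beta|\le\lambda^{-1/2}$.

Partition $\Z$ into progressions with difference $q$ and $\lfloor\lambda^{1/4}\rfloor$ terms. Let $B$ be the union of those that contain some $a\in[-\lambda,\lambda]$ with $\|at\|\le\theta$. Along each progression, $at$ varies by at most $\lambda^{-1/4}$ modulo $1$. Hence
\[
B\subset B':=\{a\in\Z:|a|\le2\lambda,\ \|at\|\le2\theta\}.
\]
Lemma~\ref{prog} gives $|B'|\ge|B|\ge\lambda(\log n)^{-1/100}$.

We bound $|B'|$ in two ways. A block of $q$ consecutive integers contains $O(\theta q+1)$ points of $B'$. So $|B'|\ll\lambda(\theta+1/q)$, and therefore
\[
q\ll(\log n)^{1/100}.
\]
Next suppose $\beta\ne0$. In one residue class modulo $q$, the numbers $a\beta$ are spaced $q|\beta|$ apart. Membership of $B'$ confines them to $O(\lambda|\beta|+1)$ intervals of length $4\theta$. So
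\[
|B'|\ll(\lambda|\beta|+1)(\theta/|\beta|+q)\ll\lambda\theta+\lambda^{1/2}+\theta/|\beta|.
\]
Whether or not $\beta=0$, we conclude that $\lambda|\beta|\ll(\log n)^{-1/9}$.

Let $\E_n^*$ be the set of primitive vectors defined in Section~\ref{app}. By Lemma~\ref{prog}, $|\E_n^*|/N\gg(\log n)^{-1/100}$. Suppose $q\ge2$. By symmetry, at least a proportion $1/d$ of the $\mu\in\E_n^*$ have $q\nmid\mu_1$. For these, $\|\mu_1t\|\ge1/q-\lambda|\beta|\ge1/(2q)$. Then $\langle\|\mu_1t\|^2\rangle\gg(\log n)^{-3/100}$, contrary to (\ref{meansq}). Hence $q=1$.

This holds for every $i$. So $x=x_0+y$ with $x_0\in\{0,\frac12\}^d$ and $\lambda|y|\ll(\log n)^{-1/9}$. In particular,
\begin{equation}\label{x0}
1-|r(x_0)|\ll(\log n)^{-1/9}.
\end{equation}
Suppose that $x_0\notin\Gamma$. If $\gamma_n=2$, every $\mu\in\E_n^*$ has coordinates of both parities. Then $e(\mu\cdot x_0)$ takes both signs on the permutation orbit of $\mu$, and so $1-|r(x_0)|\ge|\E_n^*|/(d!N)$. If $\gamma_n=8$, then $d=4$. By Jacobi's formula, one third of the vectors in $\E_n$ are even, so $r(x_0)=-\frac13$. Both cases contradict (\ref{x0}).

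Therefore $x_0\in\Gamma$ and $|r(x)|=|r(y)|$. Since $\lambda|y|=o(1)$, the lemma follows from (\ref{basic}).
\end{proof}

\subsection{Geometric construction for the proof of Theorem~\ref{gumbel}}\label{geo}
Write $a=a_n$.

\smallskip\noindent(i) \emph{Cells.} Choose an even integer $J\sim\omega a^{1/8}$. A fundamental domain for $\Gamma$ is $\mathcal F=[0,\frac12)^s\times[0,1)^{d-s}$, where $2^s=\gamma_n$. Divide it into $J^d/\gamma_n$ cubes $Q$ of side $1/J$.

\smallskip\noindent(ii) \emph{Cores.} Let $Q'$ be the cube concentric with $Q$ of side $(1-2a^{-1/8})/J$. The corridor $Q\setminus Q'$ is covered by $O(a^{(d-1)/8})$ cubes of side $a^{-1/8}/J\sim a^{-1/4}/\omega$.

If $x$ and $x'$ lie in different cores, then no point of $x'+\Gamma$ lies in the cell of $x$. So $\operatorname{dist}(x-x',\Gamma)\ge a^{-1/8}/J$, and Lemma~\ref{gap} gives
\begin{equation}\label{sep}
1-|r(x-x')|\gg a^{-1/2}.
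\end{equation}

\noindent(iii) \emph{Grid.} Choose an even integer $H\sim\omega a^2$, and let $G=(H^{-1}\Z/\Z)^d$. This group contains $\Gamma$. By Bernstein's inequality, the second directional derivatives of $f_n$ are bounded by $4\pi^2n\|f_n\|_\infty$. Taylor expansion at a maximum of $|f_n|$ gives
\begin{equation}\label{grid}
\max_G|f_n|\le\|f_n\|_\infty\le(1+O(a^{-4}))\max_G|f_n|.
\end{equation}

\subsection{Proof of Theorem~\ref{gumbel}}\label{pf1}
Fix $z$, and put $u=b_n+z/a$ and $\Psi(u)=(2\pi)^{-(d+1)/2}u^{d-1}e^{-u^2/2}$. Then $u\sim a$, and the definition of $b_n$ gives
\begin{equation}\label{norm}
\frac2{\gamma_n}\omega^d\Psi(u)\to e^{-z},\qquad e^{u^2/2}\asymp\lambda^da^{d-1}.
\end{equation}

\begin{lemma}\label{local}
Uniformly over cubes $Q$ of side $h/\omega$ with $a^{-1/2}\le h\le a^{-1/10}$,
\[
\PP\Big(\max_{Q\cap G}|f_n|>u\Big)=2h^d\Psi(u)(1+o(1)).
\]
\end{lemma}

\begin{proof}
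Use the coordinates $y=\omega(x-x_Q)$, where $x_Q$ is the center of $Q$. The set $Q\cap G$ becomes an $O(a^{-2})$-dense subset $Y$ of $[-h/2,h/2]^d$. By (\ref{basic}), the increments of $f_n$ have variance $|y-y'|^2(1+O(h^2))$.

Let $\zeta$ be a standard Gaussian vector in $\mathbb R^{d+1}$, and let $\phi(y)=(y,\sqrt{1-|y|^2})\in\mathbb S^d$. The field $\zeta\cdot\phi(y)$ also has unit variance and increments of variance $|y-y'|^2(1+O(h^2))$. By Slepian's inequality, $\PP(\max_{Q\cap G}f_n>u)$ lies between the two probabilities
\[
p_\pm=\PP\Big(\max_{v\in T_\pm}\zeta\cdot v>u\Big),\qquad T_\pm=\phi\big((1\pm Ch^2)Y\big).
\]

Given $|\zeta|>u$, the last event says that the uniform direction $\zeta/|\zeta|$ is within angle $\vartheta=\arccos(u/|\zeta|)$ of $T_\pm$. Suppose that $a^{-3/2}\le|\zeta|-u\le a^{-1/2}$. Then $a^{-5/4}\ll\vartheta\ll a^{-3/4}$. So $\vartheta$ is much larger than the mesh and much smaller than $h$, and the $\vartheta$-neighborhood of $T_\pm$ has area $h^d(1+o(1))$.

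Smaller values of $|\zeta|-u$ have conditional probability $O(a^{-1/2})$ and give area $O(h^d)$. Larger values have conditional probability $O(e^{-\sqrt a/2})=o(h^d)$. Since $\PP(|\zeta|>u)\sim|\mathbb S^d|\Psi(u)$, we get $p_\pm\sim h^d\Psi(u)$.

The same holds for $-f_n$. If both maxima exceed $u$, then one of $a^{O(1)}$ increments, each of variance at most $1$, exceeds $2u$. This has probability at most $a^{O(1)}e^{-2u^2}$, which is negligible.
\end{proof}

\begin{lemma}\label{indep}
Let $U$ be the union of the cores. Then
\[
\PP\Big(\max_{U\cap G}|f_n|\le u\Big)=\prod_Q\PP\Big(\max_{Q'\cap G}|f_n|\le u\Big)+o(1).
\]
\end{lemma}

\begin{proof}
We compare $f_n$ with the field that has the same law on each core and is independent on different cores. The two-sided normal comparison lemma \cite[Theorems 4.2.1 and 11.1.2]{LLR} bounds the error by
\[
\sum\rho\,(1-\rho^2)^{-1/2}e^{-u^2/(1+\rho)},\qquad\rho=|r(x-x')|,
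\]
where the sum is over pairs of grid points $x,x'$ in different cores. By (\ref{norm}), $H^{2d}e^{-u^2}\le a^{C}$. Together with (\ref{sep}), this bounds the sum by
\begin{equation}\label{berman}
a^C\,H^{-d}\sum_{x\in G,\ 1-|r(x)|\gg a^{-1/2}}|r(x)|\exp\Big(\frac{u^2|r(x)|}{1+|r(x)|}\Big).
\end{equation}
When $|r(x)|\le\rho$, the exponential is at most $a^C\lambda^{2d\rho/(1+\rho)}$.

Since $H>4\lambda$, the mean of $r^4$ over $G$ equals $\int r^4$. Also, $r$ varies by $O(a^{-2})$ on a cube of side $1/H$. So parts (b) and (c) of Lemma~\ref{level} bound the proportion of $x\in G$ with $|r(x)|>0.498$ and with $|r(x)|>0.91$, respectively. We split (\ref{berman}) into four ranges.
\begin{itemize}
\item $|r|\le1/(10d)$. The exponential is at most $a^C\lambda^{1/5}$. By H\"older's inequality and Lemma~\ref{level}(a), the mean of $|r|$ is $O(\lambda^{-1/2+\eps})$.
\item $1/(10d)<|r|\le0.498$. The proportion of such points is $O(\lambda^{1-d+\eps})$. The exponential is at most $a^C\lambda^{0.665d}$, and $0.665d<d-1$.
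\item $0.498<|r|\le0.91$. The proportion is $O(\lambda^{-d+\eps})$, and the exponential is at most $a^C\lambda^{0.96d}$.
\item $|r|>0.91$. The proportion is at most $a^C\lambda^{-d}$. Since $\rho/(1+\rho)\le\frac12-\frac14(1-\rho)$, the exponential is at most $a^C\lambda^de^{-ca^{3/2}}$ for some $c>0$.
\end{itemize}
If $\eps$ is small enough, each range contributes $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gumbel}]
By periodicity, $\max_G|f_n|=\max_{\mathcal F\cap G}|f_n|$. By Lemma~\ref{local} and (\ref{norm}), the probability that $|f_n|>u$ at a grid point of some corridor is
\[
\ll J^da^{(d-1)/8}a^{-d/4}\Psi(u)\ll a^{-1/8}.
\]
Each core has exceedance probability $2(\omega/J)^d\Psi(u)(1+o(1))$, and there are $J^d/\gamma_n$ cores. Lemma~\ref{indep} and (\ref{norm}) now give $\PP(\max_G|f_n|\le u)\to e^{-e^{-z}}$. The grid does not depend on $z$. By (\ref{grid}), $a(\|f_n\|_\infty-\max_G|f_n|)\to0$ in probability, which completes the proof.
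\end{proof}

\subsection{Arithmetic construction for the proofs of Theorems~\ref{sidon} and \ref{plane}}
Now let $d=2$, and identify $\Z^2$ with $\Z[i]$ and $\T^2$ with $\mathbb C/\Z[i]$. For $\alpha\in\Z[i]\setminus\{0\}$ we have $(\alpha\mu)\cdot x=\mu\cdot(\bar\alpha x)$, and $x\mapsto\bar\alpha x$ maps $\T^2$ onto itself. So multiplying a spectrum by $\alpha$ does not change sup norms.

Call a prime $p\equiv1\pmod 4$ \emph{split}, and fix a factorization $p=\varpi\bar\varpi$. For $n\in S$, let $m(n)$ be the largest divisor of $n$ composed of split primes. Let $m_t$ be the part of $m(n)$ composed of primes $\le t$. Then $\E_n=\alpha\E_{m(n)}$ for some $\alpha$, and $N_n=4\tau(m(n))$, where $\tau$ is the divisor function.

Let $m$ be a product of split primes and let $p\nmid m$ be split. Then $\E_{mp^j}$ is the disjoint union of the sets $\varpi^l\bar\varpi^{j-l}\E_m$ for $0\le l\le j$. The triangle inequality therefore gives
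\begin{equation}\label{mono}
c(mp^j)\le c(m).
\end{equation}
Put $k_p=\lceil(\log p)^3\rceil$. Call $p$ \emph{resonant} for $m$ if $A\varpi+B\bar\varpi=0$ for some non-zero $A$ and $B$, each a sum of at most $2k_p$ elements of $\E_m$.

\begin{lemma}\label{step}
Let $p$ be large and not resonant for $m$, and suppose $N_m\le4\log p$. Then all real $g_1,g_2$ with spectrum in $\E_m$ satisfy
\[
\sup_x|g_1(\bar\varpi x)+g_2(\varpi x)|\ge\Big(1-\frac1{\log p}\Big)\big(\|g_1\|_\infty+\|g_2\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Write $k=k_p$. Expanding in characters and using non-resonance, we get
\begin{equation}\label{moments}
\int\big(g_1(\bar\varpi x)+g_2(\varpi x)\big)^{2k}dx=\iint\big(g_1(x)+g_2(y)\big)^{2k}dx\,dy.
\end{equation}
As $m$ is odd, translation by $(\frac12,\frac12)$ changes the sign of $g_l$. So there is a point $x_l$ with $g_l(x_l)=\|g_l\|_\infty$.

Let $j=\lceil(\log p)^2\rceil$. By the pigeonhole principle, the set of $x$ with $\|\mu\cdot x\|\le1/j$ for all $\mu\in\E_m$ has measure at least $j^{-N_m}$. We have $\sum|\hat g_l(\mu)|\le\sqrt{N_m}\|g_l\|_\infty$. So on this set,
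\[
g_l(x_l+x)\ge(1-2\pi\sqrt{N_m}/j)\|g_l\|_\infty.
\]
The $2k$-th root of (\ref{moments}) is therefore at least $\|g_1\|_\infty+\|g_2\|_\infty$ times
\[
(1-2\pi\sqrt{N_m}/j)\,j^{-N_m/k}=1-O\big((\log p)^{-3/2}\big).\qedhere
\]
\end{proof}

Call $n\in S$ \emph{$y$-regular} if both of the following hold.
\begin{itemize}
\item[(R1)] $\tau(m_t)\le(\log t)^{0.9}$ for all $t\ge y$.
\item[(R2)] Every split prime $p>y$ dividing $n$ divides it exactly once and is not resonant for $m_{p-1}$.
\end{itemize}

We use two standard estimates. Landau's theorem states that $|S(X)|\sim\mathrm{const}\cdot X/\sqrt{\log X}$. Hence, for a product $t$ of split primes,
\begin{equation}\label{landau}
P_X(t\mid n)=\frac{|S(X/t)|}{|S(X)|}\ll\frac{\sqrt{\log2t}}t,\qquad\lim_{X\to\infty}P_X(t\mid n)=\frac1t.
\end{equation}
Second, by \cite[Theorem III.3.5]{Ten}, every multiplicative function $F$ with $0\le F\le\tau$ satisfies
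\begin{equation}\label{HR}
\sum_{n\le X}F(n)\ll\frac X{\log X}\exp\Big(\sum_{p\le X}\frac{F(p)}p\Big).
\end{equation}

\begin{lemma}\label{regular}
Uniformly in $X\ge2$ and large $y$, we have $P_X(n\text{ is not $y$-regular})\ll(\log y)^{-0.4}$.
\end{lemma}

\begin{proof}
Apply (\ref{HR}) to $F(n)=1_S(n)\tau(m_t)$. It shows that the $P_X$-mean of $\tau(m_t)$ is $O(\sqrt{\log t})$. If (R1) fails at some $t\in(e^{2^{j-1}},e^{2^j}]$, then $\tau(m_{\exp(2^j)})>2^{0.9(j-1)}$. This has probability $O(2^{-0.4j})$. Summing over $j$ with $2^j\ge\log y$ gives $O((\log y)^{-0.4})$.

By (\ref{landau}), the probability that $p^2\mid n$ for some split $p>y$ is $O(y^{-1/2})$.

It remains to treat a resonant prime $p\in(P,2P]$ with $P\ge y/2$, when (R1) holds. Then $m=m_{p-1}$ has no prime factor above $2P$, and $N_m\le4(\log2P)^{0.9}$. Given $m$, the number of possible pairs $(A,B)$ is at most
\[
\big(2\lceil(\log2P)^3\rceil+1\big)^{2N_m}\ll P^{1/4}.
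\]
Each pair determines $\varpi/\bar\varpi=-B/A$, and hence $p$. Since $mp\mid n$, (\ref{landau}) bounds the probability by a constant times
\[
P^{-3/4}\sum_m\frac{\log(4mP)}m\ll P^{-3/4}(\log P)^2,
\]
where the sum is over $m$ with no prime factor above $2P$. Now sum over dyadic $P$.
\end{proof}

Let $y$ be large and let $n$ be $y$-regular. Let $p_1<\dots<p_s$ be the split primes above $y$ that divide $n$. By (R1), $2^i\le\tau(m_{p_i})\le\log p_i$. So
\[
\sum_i\frac1{\log p_i}\le\eps_y:=\sum_{i\ge1}\min\Big\{2^{-i},\frac1{\log y}\Big\}\ll\frac{\log\log y}{\log y}.
\]
The set $\E_n$ is a disjoint union of $2^s$ multiples $\alpha_l\E_{m_y}$. So a real $g$ with spectrum in $\E_n$ can be written as $g(x)=\sum_lg_l(\bar\alpha_lx)$, where each $g_l$ is real with spectrum in $\E_{m_y}$. Applying Lemma~\ref{step} to $p_s,\dots,p_1$ in turn gives
\begin{equation}\label{split}
(1-\eps_y)\sum_{l=1}^{2^s}\|g_l\|_\infty\le\|g\|_\infty\le\sum_{l=1}^{2^s}\|g_l\|_\infty.
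\end{equation}
For $g=f_n$ we have $g_l=2^{-s/2}f^{(l)}$, where the $f^{(l)}$ are independent copies of $f_{m_y}$. Also $N_n=2^sN_{m_y}$. Taking expectations gives
\begin{equation}\label{cc}
(1-\eps_y)\,c(m_y)\le c(n)\le c(m_y).
\end{equation}

\subsection{Proofs of Theorems~\ref{sidon} and \ref{plane}}
\begin{proof}[Proof of Theorem~\ref{sidon}]
We may assume that $K$ is large. Define $y$ by $K=4(\log y)^{0.45}$. If $n$ is $y$-regular, then Cauchy--Schwarz, (\ref{split}) and (R1) give
\[
\sum_\mu|\hat g(\mu)|\le\sqrt{N_{m_y}}\sum_l\|g_l\|_\infty\le2\sqrt{N_{m_y}}\,\|g\|_\infty\le K\|g\|_\infty.
\]
By Lemma~\ref{regular}, the remaining $n$ have proportion $O(K^{-8/9})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
(a) By (\ref{mono}), $c(M_y)$ is non-increasing in $y$, so $\mathcal C$ exists. The triangle inequality gives $c(n)\le\EE|\xi_\mu|=\sqrt\pi/2$. For fixed $y$, (\ref{landau}) shows that $m_y$ converges in law to $M_y$. Now use (\ref{cc}) and Lemma~\ref{regular}, letting first $X\to\infty$ and then $y\to\infty$. This gives $c(n)\to\mathcal C$ in law.

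Inequality (\ref{sidineq}) implies $c(n)\ge\sqrt\pi/(2K)$. So $\mathcal C>0$ almost surely, by Theorem~\ref{sidon}. Finally, let $m$ be the product of the split primes up to $y$. By (\ref{SZ}), $c(m)\ll\sqrt{\log m/\tau(m)}$, which tends to $0$ as $y\to\infty$. The event $M_y=m$ has positive probability, and on it $\mathcal C\le c(m)$.

(b) The norm $\|f_n\|_\infty$ is a $1$-Lipschitz function of a standard Gaussian vector in $\mathbb R^{N_n}$. So its variance is at most $1$, and its third absolute central moment is $O(1)$. The variable $R=\|f_n\|_2$ is independent of $f_n/R$, and $N_nR^2$ has the $\chi^2$ law with $N_n$ degrees of freedom. Conditioning on $R$ gives
\[
\Var\|f_n\|_\infty\ge(\EE\|f_n\|_\infty)^2\,\frac{\Var R}{(\EE R)^2}\gg c(n)^2.
\]

Take $y=\exp\sqrt{\log X}$, and let $s=s(n)$ be the number of split primes above $y$ that divide $n$. By (\ref{HR}), the $P_X$-mean of $2^{-s}$ is $O((\log X)^{-1/8})$. Combine this with Lemma~\ref{regular} and Theorem~\ref{sidon}. With $P_X$-probability tending to $1$, the integer $n$ is $y$-regular and
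\[
2^s\ge(\log X)^{1/10},\qquad c(n)\ge1/\log\log X.
\]

For such $n$, put $Z=2^{-s/2}\sum_l\|f^{(l)}\|_\infty$. Its variance equals $\Var\|f_{m_y}\|_\infty$, which is $\gg(\log\log X)^{-2}$ by (\ref{cc}). By the Berry--Esseen theorem, the standardized $Z$ is within Kolmogorov distance $O((\log\log X)^3(\log X)^{-1/20})$ of $\mathcal N(0,1)$.

By the triangle inequality $\EE Z^2\le N_n$, and by (R1) $N_n\le4(\log X)^{0.9}$. So (\ref{split}) gives
\[
\big(\EE(Z-\|f_n\|_\infty)^2\big)^{1/2}\le\eps_y\sqrt{N_n}\ll(\log X)^{-1/25}.
\]
This is negligible compared with the standard deviation of $Z$. Hence the Kolmogorov distance from the standardized $\|f_n\|_\infty$ to $\mathcal N(0,1)$ tends to $0$ in $P_X$-probability. It therefore tends to $0$ along a subset of relative density one.
\end{proof}

\section{Appendix}\label{app}
We return to $d\ge3$ and large admissible $n$, and put $k=d-2$. Let $\E_n^*$ be the set of $\mu\in\E_n$ whose coordinates have greatest common divisor $1$. If $d\ge5$, we also require one coordinate to be even. Put $\chi=(\frac{-4n}{\cdot})$ and
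\[
\Pi=\prod_{p\le n}\Big(1+\frac{\chi(p)}p\Big)\quad\text{if }d=3,\qquad\Pi=1\quad\text{if }d\ge4.
\]
By Mertens' theorem, $\Pi\gg1/\log n$.

\begin{lemma}\label{lower}
We have $N\ge|\E_n^*|\gg\lambda^k\Pi$.
\end{lemma}

\begin{proof}
For $d=3$, the formulas of Gauss and Dirichlet give $|\E_n^*|\asymp\lambda L(1,\chi)$ (see \cite{Gro}). By (\ref{LS}) and \cite[Theorem 11.4]{MV}, $L'/L(\sigma,\chi)\ll\log n$ for $\sigma\ge1$. Hence $L(1,\chi)\asymp L(1+1/\log n,\chi)\asymp\Pi$.

By Jacobi's formula and M\"obius inversion, an integer $m$ with $8\nmid m$ has at least $4m$ primitive representations by four squares. This settles $d=4$.

For $d\ge5$, there are $\gg\lambda^{d-4}$ vectors $w\in\Z^{d-4}$ such that $n-|w|^2$ is odd and at least $n/2$. Complete each of them by a primitive representation of $n-|w|^2$ by four squares. Such a representation has an even coordinate.
\end{proof}

The next bound is well known (see Bourgain and Rudnick \cite{BR}).

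\begin{lemma}\label{section}
If $w\in\Z^d$, $0<|w|\le2\lambda$ and $b\in\mathbb R$, then $|\{\mu\in\E_n:w\cdot\mu=b\}|\ll\lambda^{d-3+\eps}$.
\end{lemma}

\begin{proof}
We may assume that $b\in\Z$, $|b|\le2n$ and $w_3\ne0$. Fix $\mu_4,\dots,\mu_d$ and eliminate $\mu_3$. This leaves a quadratic equation in $\mu_1,\mu_2$, with positive definite leading part and integer coefficients of size $\lambda^{O(1)}$. Completing squares maps its solutions injectively to integer solutions of $X^2+DY^2=M$, where $D\ge1$ and $|M|\le\lambda^{O(1)}$. There are at most $6\tau(M)$ of these if $M\ge1$, and at most one otherwise.
\end{proof}

Let $V=\Z^k\cap[-2\lambda,2\lambda]^k$ and $F(v)=|n-|v|^2|$, so that $F\le n^2$ on $V$. Only $O(\lambda^{k-1})$ points of $V$ have $F(v)=0$. Let $V_*$ be the set of the other points. For a set $\mathcal P$ of primes, let $F_{\mathcal P}(v)$ be the largest divisor of $F(v)$ composed of primes in $\mathcal P$.

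Let $\varrho(m)$ be the density of the $v\in\Z^k$ with $m\mid F(v)$. This function is multiplicative. Counting square roots in one coordinate gives $\varrho(p^j)\le4p^{-\lceil j/2\rceil}$. For $p\nmid2n$, Hensel's lemma and the count of points on a quadric give $\varrho(p^j)=\varrho(p)p^{1-j}\le2p^{-j}$ and
\begin{equation}\label{rho}
\varrho(p)=\frac1p\Big(1+\Big(\frac np\Big)\Big)\quad\text{if }d=3,\qquad\varrho(p)=\frac1p+O(p^{-2})\quad\text{if }d\ge4.
\end{equation}
For $m\le\lambda$, the number of $v\in V$ with $m\mid F(v)$ is $O(\lambda^k\varrho(m))$.

The following lemma uses the divisor inequality of van der Corput and Landreau \cite{Lan}.

\begin{lemma}\label{div}
For each $K\ge1$, uniformly in $\mathcal P$,
\[
\sum_{v\in V_*}\tau(F_{\mathcal P}(v))^K\ll_K\lambda^k\exp\Big(C_K\sum_{p\in\mathcal P,\ p\le n}\frac1p\Big).
\]
\end{lemma}

\begin{proof}
An integer $m\le n^2$ has at most $16$ prime factors above $n^{1/8}$, counted with multiplicity. Its other prime factors can be grouped greedily into at most $17$ factors, each at most $n^{1/4}$. So $m$ has a divisor $m'\le n^{1/4}$ with $\tau(m)\le2^{16}\tau(m')^{17}$. The sum is therefore
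\[
\ll_K\lambda^k\prod_{p\in\mathcal P,\ p\le n}\ \sum_{j\ge0}(j+1)^{17K}\varrho(p^j).
\]
Each factor is $1+O_K(1/p)$.
\end{proof}

The number of representations of $m\ge1$ by two squares is $4\delta(m)$, where $\delta(m)=\sum_{m'\mid m}\chi_4(m')$ and $\chi_4$ is the non-principal character modulo $4$. The function $\delta$ is multiplicative and $0\le\delta\le\tau$. Group the $\mu\in\E_n$ by $v=(\mu_1,\dots,\mu_k)$. Cauchy--Schwarz in $v_2,\dots,v_k$ and Lemma~\ref{div} then give
\begin{equation}\label{slices}
\sum_{b\in\Z}|\{\mu\in\E_n:\mu_1=b\}|^2\ll\lambda^{2k-1}(\log n)^C.
\end{equation}

The last lemma is an upper bound in the style of Shiu \cite{Shiu} and Nair and Tenenbaum \cite{NT}. We can afford to lose $(\log n)^\eps$, and this allows a short proof.

\begin{lemma}\label{prog}
Let $B\subset\Z\cap[-2\lambda,2\lambda]$ be a disjoint union of arithmetic progressions, all with the same difference $q\le\lambda$ and with $\lfloor\lambda^{1/4}\rfloor$ terms. For every $\eps>0$,
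\[
\frac{|\{\mu\in\E_n:\mu_1\in B\}|}{|\E_n^*|}\ll(\log n)^\eps\Big(\frac{|B|}\lambda+\frac1{\log n}\Big).
\]
In particular, taking $q=1$ and $B\supset\Z\cap[-\lambda,\lambda]$ gives $N\ll(\log n)^\eps|\E_n^*|$.
\end{lemma}

\begin{proof}
Put $Y=n^{1/(\eps\log\log n)}$ and $D=n^{1/20}$. Let $\mathcal P_0$ be the set of primes dividing $2qn$, let $\mathcal P_1$ be the other primes up to $Y$, and let $\mathcal P_2$ be the rest. Write $F=F_0F_1F_2$ accordingly on $V_*$. Then
\begin{equation}\label{thin}
\sum_{p\in\mathcal P_0}\frac1p+\sum_{Y<p\le n}\frac1p\ll\log\log\log n,\qquad\tau(F_2)\le2^{2\log n/\log Y}\le(\log n)^{2\eps}.
\end{equation}

Let $\mathcal N$ be the set of integers composed of primes in $\mathcal P_1$. We use Rankin's trick with $\sigma=T/\log Y$, for a constant $T$. For $p\le Y$ we have $p^\sigma-1\le e^T\log p/\log Y$. Hence
\[
\sum_{m\in\mathcal N,\ m>D}\varrho(m)\le D^{-\sigma}\prod_{p\in\mathcal P_1}\Big(1+2\sum_{j\ge1}p^{-j(1-\sigma)}\Big)\ll_T(\log n)^{2-T\eps/20}.
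\]
Since $T$ is arbitrary, for every $A$ we have
\begin{equation}\label{rankin}
\sum_{m\in\mathcal N,\ m>D}\varrho(m)\ll_A(\log n)^{-A}.
\end{equation}

Call $v\in V_*$ \emph{bad} if $\tau(F_0)>(\log n)^\eps$ or $F_1>D$, and \emph{good} otherwise. By Lemma~\ref{div} with large $K$, and by (\ref{thin}), the first condition holds for $O_A(\lambda^k(\log n)^{-A})$ points. The second condition gives $F(v)$ a divisor in $\mathcal N\cap(D,DY]$, and $DY\le\lambda$. So by (\ref{rankin}) it holds for $O_A(\lambda^k(\log n)^{-A})$ points as well. Cauchy--Schwarz and Lemma~\ref{div} now give
\begin{equation}\label{bad}
\sum_{v\text{ bad}}\tau(F(v))\ll\lambda^k(\log n)^{-2}.
\end{equation}

For $v\in V$, define
\[
\nu(v)=\sum_{m\in\mathcal N,\ m\le D,\ m\mid F(v)}\chi_4(m).
\]
For good $v$ we have $\nu=\delta(F_1)\ge0$ and $\delta(F)\le(\log n)^{3\eps}\nu$. For bad $v$ we have $|\nu|\le\tau(F)$. When $F=0$ we have $|\nu|\le D$. Let $\mathcal B=\{v\in V:v_1\in B\}$. By (\ref{bad}),
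\begin{equation}\label{major}
|\{\mu\in\E_n:\mu_1\in B\}|\ll(\log n)^{3\eps}\Big(\Big|\sum_{v\in\mathcal B}\nu(v)\Big|+\lambda^k(\log n)^{-2}\Big).
\end{equation}

Each $m\in\mathcal N$ is coprime to $q$. So for $m\le D$, the number of $v\in\mathcal B$ with $m\mid F(v)$ is $|\mathcal B|\varrho(m)(1+O(Dn^{-1/8}))$. With (\ref{rankin}), this yields
\[
\sum_{v\in\mathcal B}\nu(v)=|\mathcal B|\,\mathfrak S+O\big(\lambda^k(\log n)^{-2}\big),\qquad\mathfrak S=\prod_{p\in\mathcal P_1}\big(1+\chi_4(p)\varrho(p)+O(p^{-2})\big).
\]
By (\ref{rho}), $\chi_4(p)\varrho(p)$ equals $(\chi_4(p)+\chi(p))/p$ if $d=3$, and $\chi_4(p)/p+O(p^{-2})$ if $d\ge4$. The series $\sum\chi_4(p)/p$ converges, so (\ref{thin}) gives $|\mathfrak S|\ll\Pi(\log\log n)^C$.

Insert this bound and $|\mathcal B|\ll|B|\lambda^{k-1}$ in (\ref{major}), and divide by $|\E_n^*|\gg\lambda^k\Pi\gg\lambda^k/\log n$. This proves the lemma with $4\eps$ in place of $\eps$.
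\end{proof}

\end{document}
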